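\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\ord}{ord}

\title{Multiplicities of Rational Plane Curves and Real Enumerative
Geometry at Special Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the local degree of the evaluation map on the moduli space of
rational plane curves of degree $d$ with $3d-1$ marked points. At every
irreducible curve, whatever its singularities, the local degree is at most
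$2000^d.$ It can be as large as $4^{d-o(d)}.$ It follows that the lower bounds
for real curves given by disk invariants persist, up to an exponential factor,
at every configuration in which no $3k$ points lie on a rational curve of
degree $k<d.$ If all points of such a configuration are real, the number of
real pointed curves through it is $\exp(3d\log d+O(d)).$
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The main idea}\label{ssec:main}
The number $N_d$ of rational plane curves of degree $d$ through $3d-1$ generic
points was computed by Kontsevich \cite{KM}. When the configuration is
invariant under complex conjugation, Welschinger \cite{We} found a signed count
of the real curves that depends only on $d$ and on the number of conjugate
pairs. Solomon \cite{So} recovered this count as an intersection number on the
moduli space of holomorphic disks with boundary in $\R P^2.$ For real points,
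Itenberg, Kharlamov and Shustin \cite{IKS} proved that it agrees with $N_d$ up
to a factor exponential in $d.$

An intersection number bounds the number of solutions from below only when the
solutions are simple. At a special configuration, many of the $N_d$ curves may
merge into one singular curve. The contribution of such a curve has been studied
extensively. Beauville \cite{Be} weighted rational curves on $K3$ surfaces by
the Euler characteristic of the compactified Jacobian. Fantechi, G\"ottsche and
van Straten \cite{FGS} identified this weight with the multiplicity of the
$\delta$-constant stratum; see also \cite{Zh}. Signed weights of singular real
curves are defined in \cite{IKS2,Sh}. These works treat the contribution in
terms of the singularities. We ask how large it can be in terms of the degree.

A cusp $y^2=x^{2k+1}$ has weight $k+1.$ The genus formula and the Pl\"ucker
formula for flexes leave room for about $d$ such cusps with $k$ about $d/2.$ A
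curve of this kind would absorb $\exp(d\log d+O(d))$ solutions. We show that
the true order of magnitude is exponential in $d.$

The proof has a local part and a global part. Project the curve to a line. A
nearby curve is described by the way the ramification points of the projection
split, together with data that enter linearly. Near a ramification point of
index $p,$ the projection deforms to a polynomial $X(t)$ of degree $p.$ Suppose
the deformed curve still passes through the given points to high order. Then
its image agrees with the original image to the same order. So, for every $k$ in
the semigroup of the branch, the fractional power $X^{k/p}$ must be nearly a
polynomial. This yields equations with explicit leading terms, and B\'ezout's
theorem bounds the local degree. The bound is large only if the semigroup
begins with a long run of integers having a common factor.

The global part shows that few branches can have this property. Such a branch
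is a ramification point of large weight for the linear series cut out by
curves of degree $m.$ The total weight of this series is known, and we sum the
resulting inequalities over all $m.$

Several ingredients are classical. The interpolation argument in Section
\ref{sec:ev} is a form of automatic transversality in dimension four
\cite{HLS}, which also appears in \cite[Section 8]{So}. Lemma \ref{lem:power}
is an argument of the type introduced by Davenport \cite{Da}, and a similar
differential equation is used in \cite{FGS} for one Puiseux pair. The use of
Wronskians of auxiliary linear series to bound the number of special points is
familiar from St\"ohr and Voloch \cite{SV}. The local factor for a general
branch can also be approached through the combinatorial formulas of \cite{KT}.
We do not need them, and we are not aware of an earlier exponential bound for
the product of the local factors.

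\subsection{The statement}\label{ssec:st}
Fix $d\geq 2$ and put $n=3d-1.$ Let $\overline\M$ denote the moduli space of
genus $0$ stable maps to $\C P^2$ of degree $d$ with $n$ marked points. It is
compact of dimension $2n,$ and the evaluation map
\[
ev:\overline\M\longrightarrow(\C P^2)^n
\]
has degree $N_d.$ See \cite{FP}.

\begin{dfn}
A \emph{pointed curve} is a point $\mathbf u=(u,z_1,\ldots,z_n)$ of
$\overline\M$ such that the domain of $u$ is $\C P^1$ and $u$ is birational onto
its image. Its \emph{multiplicity} $m(\mathbf u)$ is the local degree of $ev$
at $\mathbf u.$
\end{dfn}

Near a pointed curve, $\overline\M$ is a complex manifold. No assumption is made
on the singularities of the image, and the marked points may map to singular
points. The following theorem includes the assertion that $m(\mathbf u)$ is
finite.

\begin{thm}\label{thm:mult}
Every pointed curve $\mathbf u$ of degree $d$ is an isolated point of its fiber
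under $ev,$ and
\[
m(\mathbf u)\leq 2000^d.
\]
\end{thm}

\begin{ex}\label{ex:cat}
Let $u(t)=(t^{d-1},t^d)$ with $d\geq3,$ and choose the marked points in $\C^*.$
We show in Section \ref{sec:calc} that
\[
m(\mathbf u)\geq\frac1d\binom{2d-2}{d-1}.
\]
So, the logarithm of the largest multiplicity in degree $d$ lies between two
positive multiples of $d.$
\end{ex}

\subsection{The relationship with real algebraic geometry}\label{ssec:re}
\begin{dfn}
A configuration $P$ of $3d-1$ distinct points of $\C P^2$ is in \emph{general
position} if, for every $k<d,$ no irreducible rational curve of degree $k$
contains $3k$ points of $P.$
\end{dfn}

Thus no three points lie on a line, no six lie on a conic, and so on. This
condition puts no restriction on the singularities of the curves of degree $d$
through $P.$ Indeed, let $C$ be any irreducible curve of degree at least $d.$
The rational curves of degree $k<d$ form a family of dimension $3k-1,$ and each
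meets $C$ in a finite set. So, $3d-1$ generic points of $C$ are in general
position. In particular, every rational curve of degree $d$ passes through some
configuration in general position.

Suppose $P$ consists of $r$ real points and $s$ conjugate pairs. Conjugation,
combined with the corresponding permutation of the marked points, acts on
$ev^{-1}(P).$ We call its fixed points \emph{real}. Let $W_{d,s}$ denote
Welschinger's invariant. For generic $P,$ there are at least $|W_{d,s}|$ real
pointed curves through $P$ \cite{We}. By \cite[Theorem 1.8]{So}, the disk
invariant of $(\C P^2,\R P^2)$ with these constraints is $2W_{d,s}.$

\begin{thm}\label{thm:real}
Let $P$ be in general position. Then $ev^{-1}(P)$ is a finite set of pointed
curves, and its cardinality is at least $N_d/2000^d.$ If $P$ consists of $r$
real points and $s$ conjugate pairs, then at least
\[
\frac{|W_{d,s}|}{2000^d}
\]
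of these pointed curves are real.
\end{thm}

According to \cite{IKS}, both $\log N_d$ and $\log W_{d,0}$ equal
$3d\log d+O(d).$ Hence we obtain the following.

\begin{cor}
The number of real pointed curves through $3d-1$ real points in general position
is $\exp(3d\log d+O(d)),$ uniformly in the configuration.
\end{cor}

\begin{rem}
As in \cite[Proposition 1.7]{So}, we count maps with marked points. A curve
with $b_j$ branches at the $j^{th}$ point of $P$ underlies $\prod_jb_j$ pointed
curves. The genus formula gives $\sum_j b_j(b_j-1)\leq(d-1)(d-2).$ Therefore
$\sum_jb_j^2\leq 2(d-1)(d-2)+n\leq nd,$ and $\prod_jb_j\leq d^{n/2}.$ So, the
bounds of Theorem \ref{thm:real} hold for unmarked curves after division by
$d^{n/2}.$
\end{rem}

\begin{rem}
These results refine the lower bounds of \cite{So,We} and are narrower in scope
than those works. They concern genus $0$ and the standard complex structure. We
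do not settle the two principal questions about real plane curves that motivate
them: whether real curves of every genus pass through every generic real
configuration, and whether all $N_d$ rational curves can be real for large $d.$
Nor do we bound the contribution of reducible stable maps.
\end{rem}

\subsection{An overview of the paper}
In Section \ref{sec:pow}, we study the condition that a fractional power of a
polynomial be a polynomial. In Section \ref{sec:ev}, we use it to bound the
multiplicity of a pointed curve in terms of the semigroups of its branches.
Section \ref{sec:wr} proves the global inequality for these semigroups. Section
\ref{sec:proof} concludes the proofs of Theorems \ref{thm:mult} and
\ref{thm:real}. Section \ref{sec:calc} contains examples. The facts we use
about local degrees are collected in Appendix \ref{sec:app}.

\section{Fractional powers of a polynomial}\label{sec:pow}
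Fix an integer $p\geq2.$ For $a=(a_2,\ldots,a_p),$ define
\[
X_a(t):=t^p+a_2t^{p-2}+\cdots+a_p.
\]
For $k\geq1,$ expand $X_a^{k/p}=t^k(1+a_2t^{-2}+\cdots)^{k/p}$ in descending
powers of $t.$ Let $G_{k,j}(a)$ denote the coefficient of $t^{-j}.$ If $a_i$ is
given weight $i,$ then $G_{k,j}$ is a weighted homogeneous polynomial of weight
$k+j,$ possibly zero.

\begin{lemma}\label{lem:power}
Let $a_2,\ldots,a_p$ belong to a commutative $\Q$-algebra. If $G_{k,j}(a)=0$ for
$1\leq j\leq p-1,$ then $X_a^{k/p}$ is a polynomial in $t.$
\end{lemma}
\begin{proof}
Write $X=X_a$ and $X^{k/p}=Y+R,$ where $Y$ is the polynomial part. By
assumption, $R=O(t^{-p}).$ The series $X^{k/p}$ satisfies $pXf'=kX'f.$ So,
\[
pXY'-kX'Y=kX'R-pXR'=O(t^{-1}).
\]
The left-hand side is a polynomial and therefore vanishes. It follows that the
series $YX^{-k/p}$ has derivative zero. Its constant term is $1,$ so
$Y=X^{k/p}.$
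\end{proof}

Let $\Gamma$ be a semigroup of non-negative integers that contains $0,$ $p$ and
all sufficiently large integers.

\begin{dfn}\label{dfn:kappa}
For $k\geq0,$ let $E(k)$ be the greatest common divisor of $p$ and the elements
of $\Gamma\cap[1,k].$ For $1\leq l\leq p-1,$ define
\[
\kappa_l:=\min\{k\,|\,E(k)\leq l\}.
\]
\end{dfn}

Since $E(0)=p,$ we have $\kappa_1\geq\kappa_2\geq\cdots\geq\kappa_{p-1}\geq1.$
The elements of $\Gamma$ less than $\kappa_l$ are all divisible by
$E(\kappa_l-1),$ which is at least $l+1.$

To pass from weighted degrees to ordinary degrees, we substitute $a_i=v_i^i.$
This defines a finite map $\C^{p-1}\rightarrow\C^{p-1}$ of degree $p!.$

\begin{prop}\label{prop:loc}
For each non-zero $k\in\Gamma$ and each $1\leq j\leq p-1,$ let $R_{k,j}(a)$ be a
holomorphic germ of the form
\[
R_{k,j}=G_{k,j}+(\text{terms of weight greater than }k+j).
\]
Then the ideal of $\C\{v_2,\ldots,v_p\}$ generated by the $R_{k,j}$ contains the
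components of a finite germ $g:(\C^{p-1},0)\rightarrow(\C^{p-1},0)$ with
\[
\deg g=\prod_{l=1}^{p-1}(\kappa_l+p-1).
\]
\end{prop}
\begin{proof}
Let $I_l\subset\C[v]$ be the homogeneous ideal generated by the $G_{k,j}$ with
$k\in\Gamma\cap[1,\kappa_l]$ and $1\leq j\leq p-1.$ The generators have degree
at most $D_l:=\kappa_l+p-1.$

First, we show that the zero set of $I_l$ has dimension at most $l-1.$ Let $X_a$
correspond to a point of the zero set, and let $\mu$ be the multiplicity of one
of its roots. By Lemma \ref{lem:power}, $p$ divides $\mu k$ for all
$k\in\Gamma\cap[1,\kappa_l].$ So, $p$ divides $\mu E,$ where
$E=E(\kappa_l)\leq l.$ Thus $X_a=Z^{p/E}$ for a monic polynomial $Z$ of degree
$E.$ The coefficient of $t^{E-1}$ in $Z$ vanishes because that of $t^{p-1}$ in
$X_a$ does. Such $Z$ depend on $E-1$ parameters. Since $v\mapsto a$ is finite,
the claim follows.

Next, we choose forms $f_{p-1},f_{p-2},\ldots,f_1$ in that order, with
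$f_l\in I_l$ of degree $D_l,$ such that $f_{p-1},\ldots,f_l$ cut out a set of
pure dimension $l-1.$ Suppose the forms preceding $f_l$ have been chosen. Their
zero set has pure dimension $l.$ The forms of degree $D_l$ in $I_l$ have the
same common zeros as $I_l,$ because each generator may be multiplied by
arbitrary monomials to reach degree $D_l.$ By the previous paragraph, a generic
such form does not vanish identically on any component of dimension $l.$ We take
it for $f_l.$

Write $f_l=\sum q_{k,j}G_{k,j},$ with $q_{k,j}$ homogeneous of degree
$D_l-k-j,$ and put $g_l:=\sum q_{k,j}R_{k,j}.$ Then $g_l$ has leading form
$f_l.$ The forms $f_l$ vanish simultaneously only at the origin, so the
proposition follows from Lemma \ref{lem:deg}(b).
\end{proof}

\section{The evaluation map near a singular curve}\label{sec:ev}
Throughout this section and the next, we fix a pointed curve
$\mathbf u=(u,z_1,\ldots,z_n).$ Choose a line at infinity that avoids the points
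$u(z_j)$ and pulls back to $d$ distinct points of $\C P^1.$ Choose affine
coordinates such that the center of the projection to the first coordinate does
not lie on the curve. Then $u=(x_0,y_0),$ where $x_0$ is a rational function of
degree $d$ with simple poles, and $y_0$ has at most the same poles.

Let $\rho$ range over the ramification points of $x_0,$ and let $p_\rho\geq2$
be the ramification index. None of these points is a pole. By the
Riemann-Hurwitz formula,
\begin{equation}\label{eq:rh}
\sum_\rho(p_\rho-1)=2d-2.
\end{equation}
Let $\Gamma_\rho$ be the semigroup of the orders of vanishing at $\rho$ of the
non-zero functions $h(x_0,y_0),$ where $h$ is a polynomial. It contains $p_\rho.$
Since $u$ is birational onto its image, it contains all large integers. We
denote by $\kappa_{\rho,l}$ the numbers that Definition \ref{dfn:kappa}
associates to $\Gamma_\rho$ and $p_\rho.$ Finally, let $e_j\geq1$ be the
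ramification index of $x_0$ at $z_j.$

\begin{prop}\label{prop:ev}
The point $\mathbf u$ is isolated in its fiber, and
\[
m(\mathbf u)\leq\prod_{j=1}^ne_j\cdot\prod_\rho\frac{1}{p_\rho!}
\prod_{l=1}^{p_\rho-1}(\kappa_{\rho,l}+p_\rho-1).
\]
\end{prop}

Before giving the proof, we construct coordinates on $\overline\M$ near
$\mathbf u.$ The rational functions of degree $d$ form a manifold of dimension
$2d+1,$ on which $PGL_2(\C)$ acts with finite stabilizers. Let $\HH$ be a germ of
a submanifold through $x_0$ that is a transverse slice to the orbit. It has
dimension $2d-2.$ For $x\in\HH,$ let $L(x)$ be the $(d+1)$-dimensional space of
rational functions whose poles are bounded by those of $x.$ The action of
$PGL_2(\C)$ on pointed maps is free. So, a neighborhood of $\mathbf u$ in
$\overline\M$ is identified with a neighborhood in the space of triples
\[
(x,y,\vec z),\qquad x\in\HH,\quad y\in L(x),\quad\vec z\in(\C P^1)^n.
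\]

Fix $\rho$ and write $p=p_\rho.$ The family $X_a$ is a versal unfolding of $t^p$
\cite[Section 8]{AGV}. So, there are a coordinate $t$ near $\rho$ and parameters
$a^\rho=(a_2,\ldots,a_p),$ both depending holomorphically on $x\in\HH,$ such that
\begin{equation}\label{eq:nf}
x=x_0(\rho)+X_{a^\rho}(t),\qquad a^\rho(x_0)=0.
\end{equation}

\begin{lemma}
The functions $a^\rho,$ as $\rho$ varies, form a system of coordinates on $\HH.$
\end{lemma}
\begin{proof}
By \eqref{eq:rh}, their number is $\dim\HH.$ Suppose a tangent vector $\dot x$
is annihilated by their differentials. Differentiating \eqref{eq:nf}, we see
that $\dot x,$ as a section of $x_0^*T\C P^1,$ is divisible by $dx_0$ at every
ramification point. Hence $\dot x=dx_0(\xi)$ for a holomorphic vector field $\xi$
on $\C P^1.$ So, $\dot x$ is tangent both to $\HH$ and to the orbit, and must
vanish.
\end{proof}

Now, consider a holomorphic arc $(x_\tau,y_\tau,\vec z_\tau)$ in $\overline\M$
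that passes through $\mathbf u$ at $\tau=0.$ Suppose $ev$ is constant along the
arc up to $O(\tau^N),$ where $N\geq1.$ Denote by a dot the derivative in $\tau$
at a fixed point of the domain, and define a meromorphic $1$-form on $\C P^1$ by
\[
\Theta_\tau:=\dot x_\tau\,dy_\tau-\dot y_\tau\,dx_\tau.
\]
This is the contraction of the pull-back of $dx\wedge dy$ with
$\partial/\partial\tau,$ restricted to the domain. In particular, it is
unaffected by coordinate changes on the domain that depend on $\tau.$

\begin{lemma}\label{lem:theta}
We have $\Theta_\tau=O(\tau^{N-1}),$ uniformly on compact sets disjoint from the
poles of $x_0.$
\end{lemma}
\begin{proof}
Choose an affine coordinate $z$ on the domain in which the marked points are
finite. Write $x_\tau=A/Q$ and $y_\tau=B/Q,$ where $U=(Q,A,B)$ is a vector of
polynomials in $z$ of degree at most $d$ that depends holomorphically on $\tau.$
Then
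\[
\Theta_\tau=\frac{T_\tau(z)}{Q^3}\,dz,\qquad
T_\tau:=\det(U,\dot U,\partial_zU).
\]
Since $z\partial_zU-d\cdot U$ has degree at most $d-1,$ the polynomial $T_\tau$
has degree at most $3d-2.$

Let $(\xi_j(\tau),\eta_j(\tau))$ be the image of the $j^{th}$ marked point. By
the chain rule, the value of $\Theta_\tau/dz$ at this marked point is
\[
\frac{d\xi_j}{d\tau}\,\partial_zy_\tau-\frac{d\eta_j}{d\tau}\,\partial_zx_\tau
=O(\tau^{N-1}).
\]
So, $T_\tau$ is $O(\tau^{N-1})$ at $3d-1$ points, which remain distinct at
$\tau=0.$ By Lagrange interpolation, all coefficients of $T_\tau$ are
$O(\tau^{N-1}).$
\end{proof}

We use Lemma \ref{lem:theta} to obtain equations for the parameters $a^\rho.$
Fix $\rho$ again. For each non-zero $k\in\Gamma_\rho,$ choose a polynomial $h_k$
such that, in the coordinate $t$ belonging to $x_0,$
\[
H_k(t):=h_k(x_0,y_0)=t^k+\sum_{i>k}c_it^i.
\]
Fix a small $\epsilon>0.$ For $a$ near $0,$ define
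\[
R^\rho_{k,j}(a):=\frac1{2\pi\sqrt{-1}}\oint_{|t|=\epsilon}
t^{j-1}H_k\big(X_a(t)^{1/p}\big)\,dt.
\]
Here, the root is the one that equals $t$ when $a=0.$ Integrating term by term
gives $R^\rho_{k,j}=G_{k,j}+\sum_{i>k}c_iG_{i,j}.$ So, these germs satisfy the
hypothesis of Proposition \ref{prop:loc}.

\begin{lemma}\label{lem:R}
Along the arc, $R^\rho_{k,j}(a^\rho(x_\tau))=O(\tau^N)$ for all $j\geq1.$
\end{lemma}
\begin{proof}
For small $\tau,$ the function $w=X_{a^\rho}(t)^{1/p}$ is a coordinate on an
annulus containing the circle $|t|=\epsilon.$ In this coordinate,
$x_\tau=x_0(\rho)+w^p$ does not depend on $\tau.$ Write $y_\tau=Y_\tau(w).$ Then
\[
\Theta_\tau=-\frac{\partial Y_\tau}{\partial\tau}\,pw^{p-1}dw.
\]
By Lemma \ref{lem:theta}, $Y_\tau-Y_0=O(\tau^N)$ uniformly on a fixed smaller
annulus. At $\tau=0$ we have $w=t.$ It follows that
\[
h_k(x_\tau,y_\tau)=H_k\big(X_{a^\rho}(t)^{1/p}\big)+O(\tau^N),\qquad
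|t|=\epsilon.
\]
The left-hand side is holomorphic on the disk $|t|\leq\epsilon.$ Multiplying by
$t^{j-1}$ and integrating over the boundary proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ev}]
Let $\pi:\widetilde\M\rightarrow\overline\M$ be the finite germ obtained by the
substitutions $a^\rho_i=(v^\rho_i)^i.$ The source is smooth, and
$\deg\pi=\prod_\rho p_\rho!.$ Let $\varphi$ be the germ $ev\circ\pi,$ written in
affine coordinates centered at $ev(\mathbf u).$

Let $g^\rho(v^\rho)$ be the germ that Proposition \ref{prop:loc} associates to
the $R^\rho_{k,j}.$ Denote by $(\xi_j,\eta_j)$ the components of $\varphi$ that
belong to the $j^{th}$ marked point. Define
\[
\psi:=\big((g^\rho)_\rho,\ \xi_1,\ldots,\xi_n,\ \eta_1,\ldots,\eta_{d+1}\big).
\]
The number of components is $(2d-2)+n+(d+1)=2n.$

We compute the degree of $\psi.$ A function in $L(x)$ is determined by its
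values at $d+1$ distinct points that are not poles. So,
$(v,\vec z,\eta_1,\ldots,\eta_{d+1})$ is a system of coordinates on
$\widetilde\M.$ The function $\xi_j$ depends only on $v$ and $z_j,$ and at $v=0$
it vanishes to order $e_j$ in $z_j.$ Therefore, the germ
$(v,\xi_1,\ldots,\xi_n,\eta_1,\ldots,\eta_{d+1})$ is finite of degree
$\prod_je_j.$ We obtain $\psi$ by composing it with the $g^\rho.$ So, $\psi$ is
finite and
\[
\deg\psi=\prod_je_j\cdot\prod_\rho\prod_{l=1}^{p_\rho-1}
(\kappa_{\rho,l}+p_\rho-1).
\]

By Lemma \ref{lem:R}, along every arc in $\widetilde\M$ the germ $\psi$ vanishes
at least to the order of $\varphi.$ Lemma \ref{lem:cmp} now shows that $\varphi$
is finite and $\deg\varphi\leq\deg\psi.$ Since
$\deg\varphi=m(\mathbf u)\prod_\rho p_\rho!,$ the proposition follows.
\end{proof}

\section{An inequality for the semigroups}\label{sec:wr}
For $m\geq0,$ put $M_m:=\binom{m+2}{2}.$ Define
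\[
\nu_m:=\#\big\{(\rho,l)\,\big|\,1\leq l\leq p_\rho-1,\
\kappa_{\rho,l}\geq(M_m-1)p_\rho\big\}.
\]
The sequence $\nu_m$ is non-increasing, and $\nu_0=2d-2$ by \eqref{eq:rh}.

\begin{prop}\label{prop:wr}
For all $m\geq1,$ we have
\[
\nu_m\leq\frac{4d}{m+3}.
\]
Moreover, $\nu_m=0$ for $m\geq d-1.$
\end{prop}
\begin{proof}
It suffices to treat $1\leq m\leq d-1.$ Write $M=M_m.$ The image of $u$ is
irreducible of degree $d>m.$ So, the forms of degree $m$ pull back to an
$M$-dimensional space of sections of $\mathcal O_{\C P^1}(md).$ Let
$o_0<o_1<\cdots<o_{M-1}$ be the orders of vanishing of these sections at a point.
Their Wronskian vanishes there to order $\sum_i(o_i-i).$ It is a non-zero section
of a line bundle of degree $M(md-M+1).$

Fix $\rho.$ The indices $l$ that contribute to $\nu_m$ form an initial segment
$1,\ldots,l_\rho,$ possibly empty. Suppose $l=l_\rho\geq1.$ The orders $o_i$ at
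$\rho$ belong to $\Gamma_\rho.$ If $o_i<\kappa_{\rho,l},$ then $o_0,\ldots,o_i$
are distinct multiples of an integer that is at least $l+1.$ Otherwise,
$o_i\geq(M-1)p_\rho.$ In both cases,
\begin{equation}\label{eq:oi}
o_i\geq i(l_\rho+1),\qquad 0\leq i\leq M-1.
\end{equation}
So, the Wronskian vanishes at $\rho$ to order at least $l_\rho M(M-1)/2.$ Summing
over $\rho$ and using $M-1=m(m+3)/2,$ we obtain
\[
\nu_m=\sum_\rho l_\rho\leq\frac{2(md-M+1)}{M-1}\leq\frac{4d}{m+3}.
\]

Finally, let $m=d-1.$ If some $l_\rho\geq1,$ then \eqref{eq:oi} gives
$o_{M-1}\geq m(m+3)>md.$ This is impossible for a non-zero section of
$\mathcal O_{\C P^1}(md).$
\end{proof}

\section{Proof of the bounds}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:mult}]
The marked points are distinct, so $\prod_je_j\leq\prod_\rho p_\rho.$ Furthermore,
\[
\frac{p^{p-1}}{(p-1)!}=\prod_{i=1}^{p-1}\Big(1+\frac1i\Big)^i\leq\exp(p-1).
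\]
Put $\sigma_{\rho,l}:=\kappa_{\rho,l}/p_\rho.$ Proposition \ref{prop:ev} and
equation \eqref{eq:rh} then give
\[
\log m(\mathbf u)\leq2d-2+\sum_{\rho,l}\log(1+\sigma_{\rho,l}).
\]
If $M_m\leq1+\sigma<M_{m+1},$ then
\[
\log(1+\sigma)\leq\log M_{m+1}=\sum_{i=0}^m\log\frac{i+3}{i+1}.
\]
The pair $(\rho,l)$ contributes to $\nu_i$ exactly when
$M_i\leq1+\sigma_{\rho,l}.$ So, by Proposition \ref{prop:wr},
\begin{align*}
\sum_{\rho,l}\log(1+\sigma_{\rho,l})
&\leq\sum_{i\geq0}\nu_i\log\frac{i+3}{i+1}\\
&\leq2d\log3+\sum_{i\geq1}\frac{4d}{i+3}\cdot\frac2{i+1}
=2d\log3+\frac{10d}3.
\end{align*}
Since $2+2\log3+10/3<7.54<\log2000,$ the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Consider a stable map in $ev^{-1}(P).$ Its image is a union of irreducible
rational curves of degrees $k_i$ with $\sum_ik_i\leq d.$ If all $k_i<d,$ then
general position implies that the image contains at most
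$\sum_i(3k_i-1)\leq3d-2$ points of $P.$ This is a contradiction. So, exactly one
component of the domain is not contracted, and it maps birationally onto a curve
of degree $d.$ By stability, a tree of contracted components attached to it
would carry at least two marked points. This is impossible, because the points
of $P$ are distinct. Thus $ev^{-1}(P)$ consists of pointed curves.

By Theorem \ref{thm:mult} and compactness, $ev^{-1}(P)$ is finite. Choose
disjoint small neighborhoods $V_{\mathbf u}$ of its points. Since $ev$ is proper,
the fiber over any $P'$ sufficiently close to $P$ lies in their union. It has at
most $m(\mathbf u)\leq2000^d$ points in $V_{\mathbf u}.$ Taking $P'$ generic, we
conclude that $N_d\leq2000^d\cdot\#ev^{-1}(P).$

Now, suppose $P$ consists of $r$ real points and $s$ conjugate pairs. The real
locus of $\overline\M$ is closed. So, we may assume that $V_{\mathbf u}$ contains
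no real points unless $\mathbf u$ is real. Take $P'$ to be a generic nearby
configuration with $r$ real points and $s$ conjugate pairs. The fiber over $P'$
has at least $|W_{d,s}|$ real points. Each lies in $V_{\mathbf u}$ for a real
$\mathbf u,$ and each such neighborhood contains at most $2000^d$ of them. This
proves the second assertion.
\end{proof}

\section{Calculations}\label{sec:calc}
We first illustrate Propositions \ref{prop:ev} and \ref{prop:wr} for double
points. We choose the projection generically and assume that the marked points
are not ramification points.

\begin{ex}
At a simple ramification point on a smooth branch, we have $p=2$ and
$\kappa_1=1.$ The corresponding factor in Proposition \ref{prop:ev} is $1.$ At a
cusp $y^2=x^{2k+1},$ we have $p=2$ and $\kappa_1=2k+1.$ The factor is $k+1,$ which
is Beauville's weight \cite{Be}.

Such a cusp contributes to $\nu_m$ as soon as $2k+1\geq m(m+3).$ So, Proposition
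\ref{prop:wr} shows that a rational curve of degree $d$ has $O(d/\sqrt K)$ cusps
of this type with $k\geq K,$ regardless of its other singularities. This excludes
the hypothetical curves of Section \ref{ssec:main} when $d$ is large.
\end{ex}

\begin{proof}[Proof of Example \ref{ex:cat}]
Take $p=d-1,$ and let $Y_a$ be the polynomial part of $X_a^{d/p}.$ Define
$u_a:=(X_a,Y_a).$ Since $z_j\neq0,$ there are holomorphic germs $z_j(a)$ with
$z_j(0)=z_j$ and $X_a(z_j(a))=z_j^p.$ We obtain a germ
\[
\iota:(\C^{p-1},0)\longrightarrow(\overline\M,\mathbf u).
\]
It is an immersion. Indeed, a vector in the kernel of $d\iota$ would satisfy
$\dot X=pt^{p-1}\xi$ for a polynomial $\xi$ of degree at most $2.$ As
$\deg\dot X\leq p-2,$ this forces $\dot X=0.$

Let $\mathcal A:=\C\{a\}/(G_{d,1},\ldots,G_{d,p-1}).$ By Lemma \ref{lem:power},
$Y_a^p=X_a^d$ over $\mathcal A.$ So, $Y_a(z_j(a))$ is a $p^{th}$ root of
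$z_j^{dp}$ in $\mathcal A$ that reduces to $z_j^d\neq 0.$ It therefore equals
$z_j^d.$ Thus $ev\circ\iota$ is constant over $\mathcal A,$ and $\mathcal A$ is a
quotient of the local ring of the fiber of $ev$ at $\mathbf u.$

Since $d$ and $p$ are coprime, the argument of Proposition \ref{prop:loc} shows
that the $G_{d,j}$ vanish simultaneously only at $a=0.$ Substituting
$a_i=v_i^i$ and applying Lemma \ref{lem:deg}, we obtain
\[
m(\mathbf u)\geq\dim_\C\mathcal A=\frac1{p!}\prod_{j=1}^{p-1}(d+j)
=\frac1d\binom{2d-2}{d-1}.\qedhere
\]
\end{proof}

\appendix
\section{Local degrees}\label{sec:app}
A holomorphic germ $\varphi:(\C^q,0)\rightarrow(\C^q,0)$ is \emph{finite} if the
origin is an isolated zero. Its \emph{degree} is the colength of the ideal
$(\varphi)$ generated by its components. A nearby point has at most
$\deg\varphi$ preimages near the origin, with equality for a generic point. The
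following facts are standard \cite[Section 5]{AGV}.

\begin{lemma}\label{lem:deg}
\begin{enumerate}
\item[(a)] The degree of a composition of finite germs is the product of their
degrees.
\item[(b)] Suppose the components of $\varphi$ have leading homogeneous forms of
degrees $D_1,\ldots,D_q,$ and these forms vanish simultaneously only at the
origin. Then $\varphi$ is finite of degree $D_1\cdots D_q.$
\end{enumerate}
\end{lemma}

The order of vanishing of a germ along an arc is the least order of its
components.

\begin{lemma}\label{lem:cmp}
Let $\varphi,\psi:(\C^q,0)\rightarrow(\C^q,0)$ be holomorphic germs, with $\psi$
finite. Suppose that
\[
\ord(\psi\circ\gamma)\geq\ord(\varphi\circ\gamma)
\]
for every holomorphic arc $\gamma:(\C,0)\rightarrow(\C^q,0).$ Then $\varphi$ is
finite and $\deg\varphi\leq\deg\psi.$
\end{lemma}
\begin{proof}
If $\varphi$ vanished identically along a non-constant arc, so would $\psi.$ Hence
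$\varphi$ is finite. By the valuative criterion \cite{LT}, the ideal $(\psi)$ is
contained in the integral closure of $(\varphi).$ The Hilbert-Samuel multiplicity
of an ideal equals that of its integral closure, and it cannot decrease on
passing to a smaller ideal. So, the multiplicity of $(\varphi)$ is at most that
of $(\psi).$ Both ideals are generated by systems of parameters in a regular
local ring, so their multiplicities equal their colengths.
\end{proof}

\end{document}
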